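\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Hilbert's theorem for indefinite space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Isometric immersions between pseudo-Riemannian space forms of the same index are
considered. It is shown that a complete $n$-dimensional indefinite space form of
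curvature $c\neq0$ cannot be immersed into a space form of larger curvature in
codimension $n-1$, nor with flat normal bundle in any codimension. For $c<0$
there is no isometric immersion at all, even of class $C^1$. The method also
gives an Efimov type theorem for timelike surfaces in arbitrary codimension.
\end{abstract}
\maketitle

\section{Introduction}
The global theory of isometric immersions between space forms begins with the
theorem of Hilbert \cite{Hilbert} that the hyperbolic plane has no smooth
isometric immersion into $\R^3$. Efimov \cite{Efimov} extended it to complete
surfaces whose curvature is bounded above by a negative constant. In higher
dimensions, Cartan \cite{Cartan} and Moore \cite{Moore72} showed that an
$n$-dimensional space form of curvature $c$ needs codimension $n-1$, even
locally, in a space form of curvature $\bar c>c$, and that the normal bundle is
flat in this codimension. Two global questions arise. The first is the
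conjecture that $\Hy^n$ does not immerse into $\R^{2n-1}$, see \cite{Moore72}
and the recent preprint \cite{Moore25}. The second, considered by Brander
\cite{Brander:Hilbert} and by Dajczer, Onti and Vlachos \cite{DOV}, asks whether
$\Hy^n$ immerses with flat normal bundle, in some codimension, into a space form
of larger curvature. Nikolayevsky \cite{Niko} excluded such immersions for the
non-trivial quotients of $\Hy^n$. Without the condition on the normal bundle,
Guimar\~aes \cite{Guimaraes} has recently immersed $\Hy^n$ into $\R^{2n}$.

Immersions with flat normal bundle form an integrable system. Ferus and Pedit
\cite{FP} found that each of them belongs to a family depending on a
\textit{spectral parameter}. Brander \cite{Brander:flats} followed this family
into pseudo-Riemannian targets, observed that the global existence problem does
not change along it, and derived non-immersion theorems for round spheres.
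Brander and Rossman \cite{BR} treated sources of any signature and the member of
the family which lies in a flat space.

Both questions make sense for \textit{indefinite} space forms, such as the de
Sitter and anti-de Sitter spaces; we refer to \cite{Borisenko} for a survey of
this setting. Global results are available for hypersurfaces with $c=\bar c$
\cite{Graves, Abe} and for flat surfaces \cite{DN, LMP}. M\"uller and S\'anchez
\cite{MS} characterized the Lorentzian submanifolds of Minkowski spaces. These
have finite time separation, which rules out anti-de Sitter space. To our
knowledge, the two questions have not been settled for indefinite space forms in
general.

In this paper we will answer both of them, in every dimension $n$ and for every
index $0<s<n$. The first main result is Theorem \ref{thm:negative}. It says that
a complete space form of index $s$ and curvature $c<0$ has no isometric
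immersion into a space form of index $s$ and curvature $\bar c>c$, whatever the
codimension and the normal bundle. For example, an anti-de Sitter space is never
a submanifold of an anti-de Sitter space of larger radius. The proof is a
Schwarz type estimate, Proposition \ref{prop:key}, which needs only one
derivative and only a neighborhood of one point at infinity. It also applies to
variable curvature: Theorem \ref{thm:Efimov} is an Efimov type theorem for
timelike surfaces, and Corollary \ref{cor:AAdS} concerns asymptotically anti-de
Sitter spacetimes.

For $0<c<\bar c$ immersions do exist in high codimension, and the normal bundle
becomes relevant. Following the strategy of \cite{Brander:flats}, we will use
the spectral parameter to turn an immersion with flat normal bundle into an
immersion of a space form of negative curvature and index $n-s$. This leads to
the second main result, Theorem \ref{thm:Hilbert}: if $c\neq0$ and $c<\bar c$,
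there is no immersion with flat normal bundle in any codimension, and no
immersion in codimension $n-1$. Together with explicit examples, the two
theorems give the least dimension $m$ of a target, see Theorem \ref{thm:table}:
\[
\begin{array}{c|c|c|c|c|c}
 & c=\bar c & c>\bar c & c=0<\bar c & 0<c<\bar c & c<\min\{0,\bar c\}\\ \hline
 m & n & n+1 & 2n-1 & 2n\ \mbox{or}\ 2n+1 & \mbox{none}
\end{array}
\]
We do not decide between $2n$ and $2n+1$ in the fourth case. Our method needs a
timelike direction, and it does not settle either question in the Riemannian
case $s=0$.

Section \ref{sc:forms} collects the models and the structure equations. The
obstruction is proved in Section \ref{sc:short}, and the spectral parameter is
used in Section \ref{sc:duality}. Examples are given in Section
\ref{sc:examples}, and Appendix \ref{sc:Cartan} contains the algebraic lemma of
Cartan and Moore.

\section{Indefinite space forms}\label{sc:forms}
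In this section we will describe a space form in two ways, one suited to the
source of an immersion and the other to its target. Metrics and maps are smooth
unless otherwise stated, and \textit{complete} means geodesically complete.

\subsection{The models}
Let $\R^n_s$ be $\R^n$ with a scalar product $\ip{\cdot}{\cdot}$ of index $s$,
and let $|\cdot|$ be the Euclidean norm. By a \textit{space form} we mean a
connected pseudo-Riemannian manifold of dimension $n$, index $0<s<n$ and
constant sectional curvature $c$, so that
\[
 R(X,Y)Z=c\,(X\wedge Y)Z,\qquad (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y.
\]
It need not be complete. The models are $\Q^n_s(0)=\R^n_s$ and
\[
 \Q^n_s(c)=\{x\mid \ip xx=1/c\}\subset
 \begin{cases}\R^{n+1}_s & (c>0),\\ \R^{n+1}_{s+1} & (c<0).\end{cases}
\]
The universal cover of any space form admits a local isometry into the
corresponding model, and for a complete space form this map is a covering
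\cite{ONeill, Wolf}. Hence, for a simply connected manifold $U$, we have the
following two facts.
\begin{enumerate}
\item[(a)] A $C^1$ map from $U$ into a space form can be replaced by a map into
the model with the same pull-back metric.
\item[(b)] A map from $U$ into the model can be replaced by a map into any
complete space form having that model, with the same pull-back metric.
\end{enumerate}
Replacing $g$ by $-g$ changes the index $s$ into $n-s$ and the curvature $c$
into $-c$. We call this the \textit{sign reversal}.

\subsection{Boxes at infinity}
Let $c=-\kappa^2$ with $\kappa>0$. Write
$\R^{n+1}_{s+1}=\R^{n-1}_s\oplus\R^2_1$, and take null vectors $p,q\in\R^2_1$
with $\ip pq=-1/2$. For $z\in\R^{n-1}_s$ and $r\in\R$ put
\begin{equation}\label{eq:chart}
 X(z,r)=e^{\kappa r}\big(z+p+\ip zz q\big)+\kappa^{-2}e^{-\kappa r}q .
\end{equation}
The first summand is null, so $\ip XX=-\kappa^{-2}$. Thus $X$ takes values in
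$\Q^n_s(c)$, and it induces the metric
\begin{equation}\label{eq:horo-}
 g=dr^2+e^{2\kappa r}\ip{dz}{dz},\qquad z\in\R^{n-1}_s .
\end{equation}
By the sign reversal, $\Q^n_s(c)$ with $c=\kappa^2$ has a chart in which
\begin{equation}\label{eq:horo+}
 g=-dr^2+e^{2\kappa r}\ip{dz}{dz},\qquad z\in\R^{n-1}_{s-1}.
\end{equation}

\begin{Definition}
A \textit{box at infinity} of dimension $n$, index $s$ and curvature $c\neq0$ is
a set
\[
 \{(z,r)\mid |z|<\delta,\ r>r_*\},\qquad \delta>0,\ r_*\in\R,
\]
with the metric \eqref{eq:horo-} if $c<0$, and with the metric \eqref{eq:horo+}
if $c>0$.
\end{Definition}

A box is simply connected, and its sign reversal is again a box. By (b), every
complete space form of non-zero curvature receives a local isometry from a box.
A non-immersion theorem for boxes therefore implies the same theorem for
complete space forms.

\subsection{Warped product structure}
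Let $(P,h)$ and $(B,b)$ be Riemannian manifolds and $V$ a positive function on
$P$. The metric $h-V^2b$ on $P\times B$ has index $\dim B$.

\begin{Lemma}\label{lem:warped}
Let $a=\sqrt{\max\{-\bar c,0\}}$. Then $\Q^m_s(\bar c)$ embeds isometrically
into a manifold $(P\times B,\,h-V^2b)$ with
\begin{equation}\label{eq:lapse}
 \dim B=s\quad\mbox{and}\quad |d\log V|_h\leq a .
\end{equation}
\end{Lemma}
\begin{proof}
If $\bar c\geq0$, the model lies in $\R^{m+1}_s=\R^{m+1-s}\times\R^s$, and we
take $V=1$. If $\bar c=-a^2<0$, the model consists of the points
$(V\theta,y)$ with
\[
 \theta\in\Sp^s\subset\R^{s+1},\quad y\in\R^{m-s},\quad
 V=\sqrt{a^{-2}+|y|^2}.
\]
Its metric is $h-V^2|d\theta|^2$ with $h=|dy|^2-dV^2$. The inequality
$dV^2\leq|y|^2|dy|^2/V^2$ gives $h\geq|dy|^2/(aV)^2$. Hence $h$ is Riemannian
and $dV^2\leq|dy|^2\leq a^2V^2h$.
\end{proof}

\subsection{Structure equations}
Let $f$ be an isometric immersion of a space form $(M^n,g)$ of curvature $c$
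into a space form $N^{n+p}$ of curvature $\bar c$ and of the same index. The
normal bundle $\nu$ is then positive definite. Denote by $\alpha$ the second
fundamental form, by $\nabla^\perp$ and $R^\perp$ the normal connection and its
curvature, and define $A_\xi$ by $g(A_\xi X,Y)=\ip{\alpha(X,Y)}{\xi}$. The
equations of Gauss, Codazzi and Ricci are
\begin{gather}
 A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y=(c-\bar c)(X\wedge Y)Z,\label{eq:Gauss}\\
 (\nabla_X\alpha)(Y,Z)=(\nabla_Y\alpha)(X,Z),\label{eq:Codazzi}\\
 R^\perp(X,Y)\xi=\alpha(X,A_\xi Y)-\alpha(Y,A_\xi X).\label{eq:Ricci}
\end{gather}
The local theorem of Cartan and Moore does not depend on the signature of $g$.

\begin{Lemma}\label{lem:Cartan}
If $c<\bar c$, then $p\geq n-1$. If moreover $p=n-1$, then the normal bundle is
flat.
\end{Lemma}
\begin{proof}
Fix $x\in M$, and let $\beta=(\alpha,\sqrt{\bar c-c}\,g)$. This is a symmetric
bilinear map on $T_xM$ with values in the Euclidean space $\nu_x\oplus\R$. It
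satisfies the hypotheses of Lemma \ref{lem:algebra}, by \eqref{eq:Gauss} and
since $g$ is non-degenerate. Thus $p+1\geq n$. In the case of equality, $g$ and
$\alpha$ are diagonal in a common basis. Then every $A_\xi$ is diagonal in this
basis, and \eqref{eq:Ricci} gives $R^\perp=0$.
\end{proof}

\section{Non-immersion theorems in arbitrary codimension}\label{sc:short}
In this section we will prove the basic obstruction. A $C^1$ map
$F:(M,g)\to(N,\bar g)$ is called \textit{short} if $F^*\bar g\leq g$ as
quadratic forms. Isometric immersions are short, and so are compositions of
short maps.

\subsection{A Schwarz type estimate}
In the next proposition, timelike lengths grow like $e^{\kappa r}$ in the
source. The target can match this growth only through its warping function $V$,
and we will see that $V$ grows at most like $e^{ar}$ along the map.

\begin{Proposition}\label{prop:key}
Let $s\geq1$ and $\kappa>a\geq0$, and suppose that $(P\times B,\,h-V^2b)$
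satisfies \eqref{eq:lapse}. Equip
\[
 U=\{(t,r)\in\R^s\times\R\mid |t|<\delta,\ r>r_*\}
\]
with the metric $dr^2-e^{2\kappa r}|dt|^2$. Then there is no short $C^1$ map
from $U$ into $P\times B$.
\end{Proposition}
\begin{proof}
Suppose that $F=(\pi,\Theta):U\to P\times B$ is short. This means that
\begin{equation}\label{eq:short}
 |d\pi(w)|_h^2+e^{2\kappa r}|dt(w)|^2\leq dr(w)^2+(V\circ\pi)^2|d\Theta(w)|_b^2
\end{equation}
for every tangent vector $w$. We apply \eqref{eq:short} first to the vectors
with $dr(w)=0$, and then to those with $d\Theta(w)=0$.

Put $\Theta_r=\Theta(\cdot,r)$. For $dr(w)=0$ we obtain
$(V\circ\pi)|d\Theta(w)|_b\geq e^{\kappa r}|dt(w)|$. Since $\dim B=s$, the map
$\Theta_r$ is a local diffeomorphism, and the absolute value of its Jacobian
satisfies
\begin{equation}\label{eq:Jac}
 \Jac\Theta_r\geq\left(\frac{e^{\kappa r}}{V\circ\pi}\right)^{s}.
\end{equation}
Consequently $(\Theta,r):U\to B\times\R$ is a $C^1$ local diffeomorphism. Thus
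the level set of $\Theta$ through any point is locally a unique $C^1$ curve
$r\mapsto(t(r),r)$. Along such a curve \eqref{eq:short} gives
\begin{equation}\label{eq:fiber}
 \left|\frac{d\pi}{dr}\right|_h\leq1\quad\mbox{and}\quad
 \left|\frac{dt}{dr}\right|\leq e^{-\kappa r}.
\end{equation}

Fix $r_0>r_*$ with $e^{-\kappa r_0}/\kappa<\delta/4$, and set
\[
 D_0=\{|t|\leq\delta/2\},\quad D_1=\{|t|\leq\delta/4\},\quad
 V_0=\max_{t\in D_0}V(\pi(t,r_0)).
\]
Let $r_1>r_0$ and $t_1\in D_1$, and follow the level curve through $(t_1,r_1)$
in the direction of decreasing $r$. By \eqref{eq:fiber}, as long as $r\geq r_0$
the function $t(r)$ is Lipschitz and stays within $\delta/4$ of $t_1$. At an end
of its interval of definition in $[r_0,r_1]$, the curve therefore converges to a
point of $U$ on the same level set, and it continues beyond that point. Hence it
reaches a point $(H(t_1),r_0)$ with $H(t_1)\in D_0$. By \eqref{eq:lapse} and
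\eqref{eq:fiber},
\begin{equation}\label{eq:Vbound}
 V(\pi(t_1,r_1))\leq V_0\,e^{a(r_1-r_0)}\qquad(t_1\in D_1).
\end{equation}

Two level curves which meet must coincide, so $H:D_1\to D_0$ is injective.
Moreover $\Theta_{r_0}\circ H=\Theta_{r_1}$. For $\theta\in B$ and $j=0,1$, let
$n_j(\theta)$ be the number of points $t\in D_j$ with $\Theta_{r_j}(t)=\theta$.
It follows that $n_1\leq n_0$. Now \eqref{eq:Jac}, \eqref{eq:Vbound} and the
area formula yield
\begin{align*}
 \vol(D_1)\left(\frac{e^{\kappa r_1}}{V_0\,e^{a(r_1-r_0)}}\right)^{s}
 &\leq\int_{D_1}\Jac\Theta_{r_1}=\int_Bn_1\\
 &\leq\int_Bn_0=\int_{D_0}\Jac\Theta_{r_0}.
\end{align*}
The last integral is finite and independent of $r_1$. Since $\kappa>a$, the
left-hand side tends to infinity with $r_1$, which is a contradiction.
\end{proof}

By (a) and Lemma \ref{lem:warped}, the proposition can be stated for space forms
as follows.

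\begin{Corollary}\label{cor:key}
Let $U$ be as in Proposition $\ref{prop:key}$ with $\kappa>0$. Then there is no
short $C^1$ map from $U$ into a space form of index $s$ and curvature
$\bar c>-\kappa^2$.
\end{Corollary}

\subsection{Space forms of negative curvature}
\begin{Theorem}\label{thm:negative}
Let $M$ be a complete space form, or a box at infinity, of dimension $n$, index
$0<s<n$ and curvature $c<0$. Let $N$ be a space form of any dimension, of index
$s$ and of curvature $\bar c>c$. Then there is no short $C^1$ map from $M$ into
$N$. In particular, there is no $C^1$ isometric immersion.
\end{Theorem}
\begin{proof}
It suffices to consider a box, with the metric \eqref{eq:horo-} and
$c=-\kappa^2$. Restrict $z$ to the span of the $s$ timelike coordinate axes of
$\R^{n-1}_s$. The resulting submanifold is the set $U$ of Proposition
\ref{prop:key} with its metric, and Corollary \ref{cor:key} applies.
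\end{proof}

\begin{Remark}
For complete $M$ and $\bar c\geq0$ the non-existence of isometric immersions has
simple known reasons. The target then reduces to $\R^m_s$. If $s=1$, the time
separation of $M$ is infinite, see \cite{MS}. If $s\geq2$, then $M$ contains an
immersed timelike $s$-sphere, and its projection to $\R^s$ would be an
immersion. Neither argument applies to $c<\bar c<0$, where the target has the
same two properties.
\end{Remark}

\subsection{Variable curvature}
For surfaces it is enough to assume an upper bound on the curvature, as in
Efimov's theorem.

\begin{Theorem}\label{thm:Efimov}
Let $(M,g)$ be a Lorentzian surface whose spacelike geodesics are complete and
whose curvature satisfies $K\leq-\kappa^2<0$. Then $M$ has no $C^1$ isometric
immersion into a Lorentzian space form of curvature $\bar c>-\kappa^2$, in any
codimension.
\end{Theorem}
\begin{proof}
Take a unit speed timelike geodesic $\gamma(t)$, $|t|<2\delta$, and a unit
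normal field $e(t)$ along it, which is parallel. The map
$\Phi(t,r)=\exp_{\gamma(t)}(r\,e(t))$ is defined for all $r$. The Jacobi field
$\partial_t\Phi$ is orthogonal to $\partial_r\Phi$, and so
\[
 \Phi^*g=dr^2-\varphi^2dt^2,\qquad
 \varphi_{rr}=-K\varphi,\quad \varphi(t,0)=1,\quad \varphi_r(t,0)=0 .
\]
The Sturm comparison theorem gives $\varphi\geq\cosh\kappa r\geq e^{\kappa r}/2$.
Hence $(t,r)\mapsto\Phi(2t,r)$ is a short map from $U$ into $M$, where $s=1$.
Its composition with an isometric immersion would contradict Corollary
\ref{cor:key}.
\end{proof}

The bound on $\bar c$ is sharp, since $\Q^2_1(-\kappa^2)$ is totally geodesic in
$\Q^3_1(-\kappa^2)$. In higher dimensions, a condition at a single point at
infinity is sufficient.

\begin{Corollary}\label{cor:AAdS}
Let $M$ be the interior of a manifold with boundary, $x$ a boundary defining
function and $g$ a metric of index $s\geq1$ on $M$. Assume that $\hat g=x^2g$
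extends continuously and non-degenerately to the boundary, and that
$\hat g^{-1}(dx,dx)=\kappa^2>0$ at some boundary point. Then $(M,g)$ has no
$C^1$ isometric immersion into a space form of index $s$ and curvature
$\bar c>-\kappa^2$.
\end{Corollary}
\begin{proof}
Choose coordinates $(t,y,x)$ centered at this point, with $t\in\R^s$, such that
$\hat g=-2|dt|^2+|dy|^2+\kappa^{-2}dx^2$ there. Let $0<\kappa_1<\kappa$ with
$\bar c>-\kappa_1^2$. By continuity, $\hat g\leq-|dt|^2+\kappa_1^{-2}dx^2$ on the
submanifold $y=0$ near the point. With $x=e^{-\kappa_1r}$ this becomes
$g\leq dr^2-e^{2\kappa_1r}|dt|^2$ for $|t|<\delta$ and $r>r_*$. Corollary
\ref{cor:key} with $\kappa_1$ in place of $\kappa$ completes the proof.
\end{proof}

Thus an asymptotically anti-de Sitter spacetime, such as a
Schwarzschild--anti-de Sitter black hole, cannot be immersed isometrically into
an anti-de Sitter space whose radius exceeds its own asymptotic radius.

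\section{The spectral parameter and duality between positive and negative
curvature}\label{sc:duality}
In this section we will reduce the case $c>0$ to Theorem \ref{thm:negative}. The
family of connections below is that of \cite{FP, Brander:flats, BR}, written
with a real parameter. We include the computations that we need.

\subsection{A family of connections}
Let $f:M^n\to N^{n+p}$ be an isometric immersion between space forms of the same
index $s$, of curvatures $c$ and $\bar c$. For $\mu\in\R\setminus\{0\}$ we equip
the bundle $TM\oplus\nu$ with the metric and the connection
\begin{gather*}
 g^\mu(Y+\xi,Z+\eta)=g(Y,Z)+\mu\ip\xi\eta,\\
 D^\mu_X(Y+\xi)=\nabla_XY-\mu A_\xi X+\alpha(X,Y)+\nabla^\perp_X\xi .
\end{gather*}
By the definition of $A_\xi$, the metric $g^\mu$ is parallel for $D^\mu$. For
$\mu=1$ these are the metric and the connection induced from $N$. For $\mu<0$
the normal directions become timelike.

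\begin{Lemma}\label{lem:curvature}
The curvature of $D^\mu$ is given by
\[
 R^\mu(X,Y)(Z+\xi)=\big(c+\mu(\bar c-c)\big)(X\wedge Y)Z+(1-\mu)R^\perp(X,Y)\xi .
\]
\end{Lemma}
\begin{proof}
The normal part of $R^\mu(X,Y)Z$ vanishes by \eqref{eq:Codazzi}. Since
$R^\mu(X,Y)$ is skew for $g^\mu$, the tangential part of $R^\mu(X,Y)\xi$
vanishes as well. The remaining parts are
\begin{align*}
 R^\mu(X,Y)Z&=R(X,Y)Z-\mu\big(A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y\big),\\
 R^\mu(X,Y)\xi&=R^\perp(X,Y)\xi-\mu\big(\alpha(X,A_\xi Y)-\alpha(Y,A_\xi X)\big),
\end{align*}
and we substitute \eqref{eq:Gauss} and \eqref{eq:Ricci}.
\end{proof}

\begin{Proposition}\label{prop:dual}
Assume that $M$ is simply connected, that $0<c<\bar c$, and that $f$ has flat
normal bundle. Then $(M,-g)$ admits an isometric immersion into
$\R^{n+p}_{n-s}$.
\end{Proposition}
\begin{proof}
Let $\mu=-c/(\bar c-c)$. By Lemma \ref{lem:curvature}, the connection $D^\mu$ is
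flat. Since $\mu<0$, the parallel metric $-g^\mu$ is positive definite on $\nu$,
and hence it has index $n-s$. Parallel transport on the simply connected
manifold $M$ gives a map
\[
 \Psi:TM\oplus\nu\to\R^{n+p}_{n-s}
\]
which is a linear isometry for $-g^\mu$ on each fiber and carries $D^\mu$ to the
ordinary derivative. Its restriction $\omega$ to $TM$ is a vector-valued
$1$-form. As $\alpha$ is symmetric,
\[
 d\omega(X,Y)=\Psi\big(D^\mu_XY-D^\mu_YX-[X,Y]\big)=0 .
\]
Thus $\omega=d\hat f$ for a map $\hat f:M\to\R^{n+p}_{n-s}$, and
$\ip{d\hat f}{d\hat f}=-g$.
\end{proof}

\subsection{Hilbert's theorem}
\begin{Theorem}\label{thm:Hilbert}
Let $M$ be a complete space form, or a box at infinity, of dimension $n$, index
$0<s<n$ and curvature $c\neq0$. Let $N$ be a space form of index $s$ and
curvature $\bar c>c$. Then the following statements hold$:$
\begin{enumerate}
\item There is no isometric immersion of $M$ into $N$ with flat normal bundle.
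\item If $\dim N\leq2n-1$, there is no isometric immersion of $M$ into $N$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For $c<0$ both statements are contained in Theorem \ref{thm:negative}. Let
$c>0$. We may assume that $M$ is a box, so that it is simply connected. If
(1) failed, then by Proposition \ref{prop:dual} the sign reversal of $M$ would
immerse isometrically into a flat space of index $n-s$. But the sign reversal is
a box of curvature $-c<0$ and index $n-s$, where $0<n-s<n$. This contradicts
Theorem \ref{thm:negative}. Statement (2) follows from (1) and Lemma
\ref{lem:Cartan}.
\end{proof}

\begin{Remark}
Since $\delta$ and $r_*$ are arbitrary, the theorem applies to every open set
which contains a neighborhood of one point at infinity. An example is the
chronological future of any point of de Sitter space.
\end{Remark}

\section{Examples}\label{sc:examples}
In this section we will show by classical constructions that the hypotheses of
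the main theorems are needed. We will then determine the least dimension of a
target.

\subsection{Umbilical hypersurfaces}\label{sbsc:umbilic}
If $c>\bar c$, then $\Q^n_s(c)$ is a hypersurface of $\Q^{n+1}_s(\bar c)$. This
is the definition of the model when $\bar c=0$. When $c\bar c\neq0$, we use
\[
 x\mapsto\big(x,\,|1/\bar c-1/c|^{1/2}\big),
\]
where the new coordinate is spacelike if $c\bar c>0$ and timelike if
$c\bar c<0$. When $c=0$, we use the level $r=0$ of the chart \eqref{eq:chart} of
$\Q^{n+1}_s(\bar c)$.

\subsection{Products of hyperbolas and circles}\label{sbsc:product}
Let $\varepsilon>0$. Map each timelike coordinate $z_j$ of $\R^k_l$ to a
hyperbola and each spacelike coordinate to a circle by
\[
 \varepsilon\Big(\sinh\frac{z_j}{\varepsilon},\cosh\frac{z_j}{\varepsilon}\Big)\in\R^2_1
 \quad\mbox{and}\quad
 \varepsilon\Big(\cos\frac{z_j}{\varepsilon},\sin\frac{z_j}{\varepsilon}\Big)\in\R^2,
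\]
respectively. The product is an isometric immersion
$G_\varepsilon:\R^k_l\to\R^{2k}_l$ with
$\ip{G_\varepsilon}{G_\varepsilon}=k\varepsilon^2$. For every $\bar c>0$, a
suitable $\varepsilon$ therefore gives an isometric immersion
\begin{equation}\label{eq:flat}
 \R^n_s\to\Q^{2n-1}_s(\bar c).
\end{equation}
So Theorem \ref{thm:Hilbert} fails for $c=0$. For $c>0$ we obtain the
composition
\begin{equation}\label{eq:composition}
 \Q^n_s(c)\subset\R^{n+1}_s\to\Q^{2n+1}_s(\bar c).
\end{equation}
So Theorem \ref{thm:negative} fails for $c>0$, and the flatness of the normal
bundle cannot be omitted from Theorem \ref{thm:Hilbert} (1).

\subsection{Pseudospheres}
The part $r<r_1$ of the charts \eqref{eq:horo-} and \eqref{eq:horo+} can be
immersed in codimension $n-1$, for any $r_1$. Put
$\rho=\sqrt{n-1}\,\varepsilon e^{\kappa r}$, where $\varepsilon$ is small enough
for the square roots below to be positive on $r<r_1$. For $c=-\kappa^2$, the map
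\[
 (z,r)\mapsto\big(\zeta(r),\,e^{\kappa r}G_\varepsilon(z)\big),\qquad
 \zeta'=\sqrt{1-(\rho')^2},
\]
into $\R^{2n-1}_s$ induces the metric \eqref{eq:horo-}. For $c=\kappa^2$ and
$\bar c>0$, define $\lambda(r)$ and $\tau(r)$ by
\[
 \lambda=\sqrt{1/\bar c-\rho^2},\qquad
 \lambda\tau'=\sqrt{1+(\lambda')^2+(\rho')^2}.
\]
Then the map
\[
 (z,r)\mapsto\big(\lambda\sinh\tau,\,\lambda\cosh\tau,\,
 e^{\kappa r}G_\varepsilon(z)\big)\in\R^2_1\times\R^{2n-2}_{s-1}
\]
takes values in $\Q^{2n-1}_s(\bar c)$ and induces the metric \eqref{eq:horo+}.
Hence the obstruction comes only from the region $r\to\infty$.

\subsection{The least dimension}
\begin{Theorem}\label{thm:table}
Let $M$ be the complete simply connected space form of dimension $n$, index
$0<s<n$ and curvature $c$. Then $M$ immerses isometrically into
$\Q^m_s(\bar c)$ for some $m$ if and only if $c\geq\min\{0,\bar c\}$. The least
such $m$ is
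\begin{enumerate}
\item $n$ if $c=\bar c$, and $n+1$ if $c>\bar c$;
\item $2n-1$ if $c=0<\bar c$;
\item $2n$ or $2n+1$ if $0<c<\bar c$.
\end{enumerate}
An isometric immersion with flat normal bundle exists for some $m$ if and only
if $c\geq\bar c$ or $c=0$.
\end{Theorem}
\begin{proof}
If $c<\min\{0,\bar c\}$, there is no immersion by Theorem \ref{thm:negative}. In
the other cases we compose the covering $M\to\Q^n_s(c)$ with the maps above.
Statement (1) follows from Section \ref{sbsc:umbilic}, since codimension zero
forces $c=\bar c$. Statement (2) follows from \eqref{eq:flat} and Lemma
\ref{lem:Cartan}, and (3) follows from \eqref{eq:composition} and Theorem
\ref{thm:Hilbert} (2). The immersions in (1) have codimension at most one, and
the one in (2) has flat normal bundle by Lemma \ref{lem:Cartan}. The remaining
cases of the last assertion are excluded by Theorem \ref{thm:Hilbert} (1).
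\end{proof}

\begin{Remark}
Targets of other signatures give nothing new. If the normal bundle is negative
definite, the sign reversal reduces the problem to Theorem \ref{thm:table}. If
the target has both more timelike and more spacelike dimensions than $M$, then
an umbilical immersion always exists, by Section \ref{sbsc:umbilic} and its sign
reversal.
\end{Remark}

\appendix
\section{Flat bilinear forms}\label{sc:Cartan}
The following lemma is due to Cartan \cite{Cartan}, see also \cite{Moore72}. We
reproduce the standard proof to make clear that no metric on $E$ is involved.

\begin{Lemma}\label{lem:algebra}
Let $E$ be a real vector space of dimension $n$ and $W$ a Euclidean vector
space. Let $\beta:E\times E\to W$ be a symmetric bilinear map such that
\begin{equation}\label{eq:flatform}
 \ip{\beta(X,Y)}{\beta(Z,T)}=\ip{\beta(X,T)}{\beta(Z,Y)}
\end{equation}
for all $X,Y,Z,T\in E$, and such that $\beta(Y,\cdot)\neq0$ for $Y\neq0$. Then
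$\dim W\geq n$. If $\dim W=n$, then $E$ has a basis $e_1,\dots,e_n$ with
$\beta(e_i,e_j)=0$ for $i\neq j$.
\end{Lemma}
\begin{proof}
Write $\beta_X=\beta(X,\cdot)$, and choose $X$ for which the rank of $\beta_X$
is maximal. Let $Y\in\ker\beta_X$ and $Z\in E$. For small $u\neq0$ the map
$\beta_{X+uZ}$ has the same rank, and its image contains
$u^{-1}\beta_{X+uZ}(Y)=\beta(Z,Y)$. These images converge to the image of
$\beta_X$ as $u\to0$, so $\beta(Z,Y)$ lies in the image of $\beta_X$. It is also
orthogonal to this image by \eqref{eq:flatform}. Hence $\beta(Z,Y)=0$ for all
$Z$, and $Y=0$. Thus $\beta_X$ is injective and $\dim W\geq n$.

If $\dim W=n$, put $S_Z=\beta_Z\circ\beta_X^{-1}$. By \eqref{eq:flatform},
\[
 \ip{S_Z\xi}{S_{Z'}\eta}=\ip{S_{Z'}\xi}{S_Z\eta}\qquad(\xi,\eta\in W).
\]
Taking $Z'=X$ shows that each $S_Z$ is symmetric, and then the same identity
shows that the $S_Z$ commute. Let $\xi_1,\dots,\xi_n$ be a common eigenbasis,
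and put $e_i=\beta_X^{-1}\xi_i$. Then $\beta(Z,e_i)=S_Z\xi_i$ is a multiple of
$\xi_i$ for every $Z$. For $i\neq j$, the vector $\beta(e_i,e_j)$ is a multiple
of both $\xi_i$ and $\xi_j$, so it vanishes.
\end{proof}

\end{document}
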